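\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\deq}{\coloneqq}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\FI}{FI}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{H\"older stability of the Kim--Milman flow map\\ without regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

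\begin{document}
\maketitle

\begin{abstract}
We prove that the Kim--Milman flow map, or probability flow ODE, is H\"older stable in Wasserstein distance over all targets supported in a ball. The exponent is controlled by the dimension of the support of one target, and it is optimal in the plane. We also prove that, in contrast with optimal transport maps, the best exponent tends to zero as the dimension grows.
\end{abstract}

\section{Introduction}

Let $\gamma$ be the standard Gaussian measure on $\R^d$. The reverse heat flow of Kim and Milman \cite{KM} assigns to a target $\mu\in\cP_2(\R^d)$ a map $T^\mu$ with $(T^\mu)_\sharp\gamma=\mu$. It is the map from noise to data computed by the deterministic sampler of a diffusion model with exact score \cite{Song}. Do nearby targets send the same noise to nearby points? More precisely, we ask for which exponents $\beta$ it holds that
\begin{align}\label{eq:question}
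\|T^\mu-T^\nu\|_{L^2(\gamma)}\lesssim W_2^\beta(\mu,\nu)\qquad\text{for all $\mu,\nu$ supported in the unit ball}\,,
\end{align}
with a constant depending only on $d$ and $\beta$. Let $\beta_d$ be the supremum of these exponents.

For optimal transport maps, the analogue of \eqref{eq:question} holds with $\beta=1/3$ in every dimension; see Section~\ref{sec:related}. For the Kim--Milman map, Chewi, Pooladian, and Zhang \cite{CPZ} proved stability in relative Fisher information, and Chewi, Eichinger, and Pooladian \cite{CEP} then proved nearly Lipschitz stability in $W_2$. Both works impose a condition on $\mu$ which makes $T^\mu$ Lipschitz. This rules out, for instance, any target with disconnected support. As far as we know, it was open whether $\beta_d>0$ for $d\ge2$.

In this paper, we remove the regularity assumption. For arbitrary $\mu,\nu$ in the unit ball, we show that
\begin{align}\label{eq:intro1}
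\int|T^\mu-T^\nu|^d\dd\gamma\lesssim W_1(\mu,\nu)\,\log^{(d+7)/2}\Bigl(e+\frac1{W_1(\mu,\nu)}\Bigr)\,;
\end{align}
see Theorem~\ref{thm:main}. This extends the identity $\|T^\mu-T^\nu\|_{L^1(\gamma)}=W_1(\mu,\nu)$ from the real line to all dimensions. If $\mu$ alone is supported on a $k$-dimensional set, the power $d$ on the left can be replaced by $k$. Up to the logarithm, \eqref{eq:intro1} gives the optimal $L^p(\gamma)$ stability exponent $1/p$ for all $p\ge d$. A version holds for all targets in $\cP_2(\R^d)$.

We then show that the dimension must enter the exponent. We construct smooth targets $\mu$ with uniformly sub-Gaussian tails, and arbitrarily small linear tilts $\nu\propto e^{\langle a,\cdot\rangle}\mu$, for which
\begin{align}\label{eq:intro2}
\|T^\mu-T^\nu\|_{L^2(\gamma)}\gtrsim|a|^{C/\log d}\,;
\end{align}
see Theorem~\ref{thm:chaos}. In these examples the exact flow is chaotic: it multiplies an error by a power of $d$ whenever the noise level drops by a constant factor. The two results together give
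\begin{align}\label{eq:intro3}
\beta_2=\frac12\,,\qquad\qquad\frac1d\le\beta_d\le\frac{C}{\log d}\quad(d\ge2)\,.
\end{align}
Thus, the Kim--Milman exponent exceeds the optimal transport exponent $1/3$ in the plane, and falls below it in high dimension.

We do not determine $\beta_d$ for $d\ge3$, and closing the gap in \eqref{eq:intro3} is a natural next step. It would also be useful to reduce the dependence of the constants on the ambient dimension when $k\ll d$.

\subsubsection*{Notation}

The set of probability measures with finite second moment is $\cP_2(\R^d)$, and we identify measures with their densities. The Euclidean norm is $|\cdot|$, the operator norm is $\|\cdot\|$, and $B(x,\rho)$ is a closed ball. We write $\FI(\nu\,\|\,\mu)\deq\int|\nabla\log(\nu/\mu)|^2\dd\nu$ and $\vartheta(W)\deq W\log^{(d+7)/2}(e+1/W)$.

\section{Background}

\subsection{Kim--Milman flow map}

We parametrize the flow by the signal-to-noise ratio. Let $X\sim\mu\in\cP_2(\R^d)$ and $Z\sim\gamma$ be independent. For $r\ge0$, let $p_r=p_r^\mu$ be the density of $rX+Z$, and set
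\begin{align*}
m_r(y)\deq\E[X\mid rX+Z=y]\,,\qquad w_r(y)\deq y-r\,m_r(y)=\E[Z\mid rX+Z=y]\,.
\end{align*}
The conditional law of $X$ is proportional to $e^{r\langle x,y\rangle-r^2|x|^2/2}\mu(\mathrm dx)$. Differentiating, we get $\partial_rp_r+\nabla\cdot(p_rm_r)=0$ and $w_r=-\nabla\log p_r$, as well as
\begin{align}\label{eq:monotone}
\nabla m_r(y)=r\Cov(X\mid rX+Z=y)\succeq0\,,\qquad\nabla^2\log p_r\succeq-I\,.
\end{align}
Consider the ODE
\begin{align}\label{eq:ode}
\partial_ry_r=m_r(y_r)\,,\qquad y_0=z\,.
\end{align}
If $r=(e^{2s}-1)^{-1/2}$ and $q_s$ is the law at time $s$ of the Ornstein--Uhlenbeck process started from $\mu$, then $x=y_r/\sqrt{1+r^2}$ solves $-\partial_sx=x+\nabla\log q_s(x)$. This is the usual Kim--Milman equation, started from $z$ at $s=\infty$. The Kim--Milman map is therefore
\begin{align*}
T^\mu(z)\deq\lim_{r\to\infty}y_r/r\,.
\end{align*}
Existence for all $\mu\in\cP_2(\R^d)$ is due to \cite{CEP}. Since we work with individual trajectories, we record a direct argument.

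\begin{lemma}\label{lem:flow}
The flow maps $\Phi_{s,r}=\Phi^\mu_{s,r}$ of \eqref{eq:ode}, $0\le s\le r<\infty$, are $C^1$ diffeomorphisms of $\R^d$. They satisfy $(\Phi_{s,r})_\sharp p_s=p_r$ and
\begin{align}\label{eq:det}
\|\nabla\Phi_{s,r}(y)\|\le\det\nabla\Phi_{s,r}(y)=\frac{p_s(y)}{p_r(\Phi_{s,r}(y))}\,.
\end{align}
The limit $T^\mu$ exists $\gamma$-a.e., $(T^\mu)_\sharp\gamma=\mu$, and
\begin{align}\label{eq:tail}
|T^\mu(z)-y_r/r|\le\int_r^\infty|w_s(y_s)|\,\frac{\mathrm ds}{s^2}\,.
\end{align}
\end{lemma}

\begin{proof}
As $e^{r\langle x,y\rangle-r^2|x|^2/2}\le e^{|y|^2/2}$, both $m$ and $\nabla m$ are continuous on $[0,\infty)\times\R^d$. By \eqref{eq:monotone}, $|w_r(y)|^2/2\le\log p_r(y-w_r(y))-\log p_r(y)$. The right-hand side is at most $\E|y-rX|^2/2$, by $p_r\le(2\pi)^{-d/2}$ and Jensen's inequality. So $m_r$ has linear growth, locally uniformly in $r>0$, and solutions are global forward in time.

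By \eqref{eq:monotone}, the distance between two solutions is non-decreasing. Hence every solution extends back to $r=0$, and all singular values of $\nabla\Phi_{s,r}$ are at least $1$. This gives the inequality in \eqref{eq:det}. The equality, and with it $(\Phi_{s,r})_\sharp p_s=p_r$, is Liouville's formula. Finally, $\partial_r(y_r/r)=-w_r(y_r)/r^2$ and $\int|w_r(y_r)|\dd\gamma\le\E|Z|$, while $y_r/r$ has the law of $X+Z/r$.
\end{proof}

It is immediate from \eqref{eq:ode} that dilating $\mu$ by a factor $R>0$ multiplies $T^\mu$ by $R$, and that $T^{\mu\otimes\gamma}(z,z')=(T^\mu(z),z')$.

\subsection{Related work}\label{sec:related}

\paragraph{Stability of optimal transport maps.}
Following Gigli \cite{Gigli}, who assumed that one of the maps is Lipschitz, Delalande and M\'erigot \cite{DM} obtained a dimension-free H\"older exponent for arbitrary compactly supported targets. The sharp exponents were found recently. In $W_1$, M\'erigot \cite{Merigot} proved the exponent $1/4$ for bounded, compactly supported source densities, which is optimal by an example of Letrouit \cite{Letrouit}. In $W_2$, the exponent is $1/3$ for uniform sources on convex bodies \cite{OpenAI}. This was extended to log-concave sources, including $\gamma$, in \cite{LM,Ruan,WW}, and it is optimal over that class for $d\ge2$.

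\paragraph{Stability of the Kim--Milman map.}
The results of \cite{CPZ,CEP} assume that $I+\nabla^2\log q_s\preceq\theta_sI$ for one of the targets, with an integrability condition on $(\theta_s)_{s\ge0}$. This is the standard route to Lipschitz bounds on $T^\mu$ \cite{KM,MS}, and it allows Gr\"onwall's inequality to be applied. For a general target in the unit ball, the same method amplifies errors by $e^{r^2/2}$ up to time $r$, which is too much for a H\"older estimate. We use instead the \emph{lower} bound \eqref{eq:monotone}, which holds for every target.

\paragraph{Flows of rough vector fields.}
Vector fields satisfying a one-sided bound like \eqref{eq:monotone} have a Lipschitz backward flow. Their theory, in which the Jacobian determinant plays a central role, was developed by Bouchut, James, and Mancini \cite{BJM} and by Lions and Seeger \cite{LS}. What we exploit here is that the determinant in \eqref{eq:det} is an explicit ratio of densities, which cancels when we integrate over the noise.

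\section{Main results}

We call a set $S\subset\R^d$ \emph{$(C_0,k)$-homogeneous} if, for all $x\in\R^d$ and $0<\sigma\le\rho$, the set $S\cap B(x,\rho)$ can be covered by $C_0\,(\rho/\sigma)^k$ balls of radius $\sigma$. Every set is $(3^d,d)$-homogeneous. A finite union of compact $C^1$ submanifolds of dimension at most $k$ is $(C_0,k)$-homogeneous for some $C_0$. In this section, $C$ and $c$ denote positive constants depending only on $d$ and $C_0$.

\subsection{Main computation}

\begin{theorem}\label{thm:main}
Let $\mu,\nu\in\cP_2(\R^d)$, and suppose that $\supp\mu$ is $(C_0,k)$-homogeneous with $1\le k\le d$. Then,
\begin{align*}
\int_{\{|T^\mu|\le1,\ |T^\nu|\le1\}}|T^\mu-T^\nu|^k\dd\gamma\le C\,\vartheta\bigl(W_1(\mu,\nu)\bigr)\,.
\end{align*}
\end{theorem}

Write $W\deq W_1(\mu,\nu)$, $y_s\deq\Phi^\mu_{0,s}(z)$, $\tilde y_s\deq\Phi^\nu_{0,s}(z)$, and $\tilde w_s\deq w^\nu_s(\tilde y_s)$. Let $\pi$ be a $W_1$-optimal coupling, and let
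\begin{align*}
\fm\deq\int|x-x'|\int_0^1\delta_{(1-u)x+ux'}\dd u\,\pi(\mathrm dx,\mathrm dx')
\end{align*}
be its transport density, a measure of total mass $W$. The key lemma bounds the distance between the two trajectories in the conformal metric $p_r^\mu(y)\,|\mathrm dy|$.

\begin{lemma}\label{lem:length}
For all $z\in\R^d$ and $r>0$, there is a $C^1$ curve $g:[0,r]\to\R^d$ from $y_r$ to $\tilde y_r$ with
\begin{align*}
\int_0^rp^\mu_r(g(s))\,|g'(s)|\dd s\le C\iint_0^r(1+|\tilde w_s|)\,e^{-|\tilde y_s-s\xi|^2/4}\dd s\,\fm(\mathrm d\xi)\,.
\end{align*}
\end{lemma}

\begin{proof}
As in the Alekseev--Gr\"obner formula, take $g(s)\deq\Phi^\mu_{s,r}(\tilde y_s)$. Its derivative is $g'(s)=\nabla\Phi^\mu_{s,r}(\tilde y_s)\,(m_s^\nu-m_s^\mu)(\tilde y_s)$, so \eqref{eq:det} gives
\begin{align*}
p_r^\mu(g(s))\,|g'(s)|\le p_s^\mu(\tilde y_s)\,|m_s^\nu-m_s^\mu|(\tilde y_s)\,.
\end{align*}
Using $s\,(m_s^\nu-m_s^\mu)=w_s^\mu-w_s^\nu$ and $\nabla p_s=-p_sw_s$, we find
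\begin{align*}
s\,p_s^\mu\,(m_s^\nu-m_s^\mu)=\nabla(p_s^\nu-p_s^\mu)+(p_s^\nu-p_s^\mu)\,w_s^\nu\,.
\end{align*}
Now $(p_s^\nu-p_s^\mu)(y)=\int[\gamma(y-sx')-\gamma(y-sx)]\dd\pi$, and $|\nabla\gamma|+\|\nabla^2\gamma\|\le Ce^{-|\cdot|^2/4}$. By the fundamental theorem of calculus, $|p_s^\nu-p_s^\mu|(y)$ and $|\nabla(p_s^\nu-p_s^\mu)|(y)$ are both at most $Cs\int e^{-|y-s\xi|^2/4}\,\fm(\mathrm d\xi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $0<W\le1/e$. Set $K\deq3\sqrt{\log(1/W)}$. We will show that, for $\sigma\in[W,1]$,
\begin{align}\label{eq:weak}
\gamma(E_\sigma)\le CK^{d+5}\,W\sigma^{-k}\,,\qquad E_\sigma\deq\{\sigma<|T^\mu-T^\nu|\le2\sigma\,,\ |T^\mu|\le1\}\,.
\end{align}
The theorem follows by summing over the at most $CK^2$ dyadic values of $\sigma$, since the set $\{|T^\mu-T^\nu|\le2W\}$ contributes at most $CW$. Fix $\sigma$, and let $r$ be the power of $2$ in $[3K/\sigma,6K/\sigma)$.

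\emph{Step 1: discarding large noise.} Consider the following functions of $z$:
\begin{align*}
|w_r^\mu(y_r)|\,,\quad r\int_r^\infty|w_s^\mu(y_s)|\,\frac{\mathrm ds}{s^2}\,,\quad\int_0^1|\tilde w_s|\dd s\,,\quad u\int_u^\infty|\tilde w_s|\,\frac{\mathrm ds}{s^2}\quad(u=1,2,4,\dots,r)\,.
\end{align*}
Under $\gamma$, each of $w_s^\mu(y_s)$ and $\tilde w_s$ has the law of a conditional expectation of $Z$. By Jensen's inequality, each function $V$ in the list satisfies $\int e^{V^2/4}\dd\gamma\le2^{d/2}$. There are at most $CK^2$ of them, so all are at most $K$ outside a set of measure $CK^2W$.

Let $z\in E_\sigma$ lie outside this set, and put $x\deq y_r/r$. By \eqref{eq:tail}, we have $|x-T^\mu|\le K/r$ and $|\tilde y_r-rT^\nu|\le K$, and also $|\tilde y_s-sT^\nu|\le2K$ for $s\in[1,r]$. Therefore,
\begin{align}\label{eq:good}
|y_r-\tilde y_r|\ge K\,,\qquad|\tilde y_s-sx|\le15K\,,\qquad\int_0^s(1+|\tilde w_u|)\dd u\le CKs\qquad(1\le s\le r)\,,
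\end{align}
where the last bound is obtained by summing over dyadic intervals. Moreover, for a.e.\ such $z$, the point $x$ lies in the closed $K/r$-neighborhood $U$ of $\supp\mu\cap B(0,1)$.

\emph{Step 2: separated trajectories end where the density is small.} By \eqref{eq:monotone} and $|w_r^\mu(y_r)|\le K$, we have $p_r^\mu\ge e^{-3/2}p_r^\mu(y_r)$ on $B(y_r,1/K)$. The curve of Lemma~\ref{lem:length} leaves this ball, so its weighted length is at least $c\,p_r^\mu(y_r)/K$.

For the upper bound, fix $\xi$ and let $u\deq\min\{r,\max\{1,17K/|x-\xi|\}\}$. If $u<s\le r$, then $|\tilde y_s-s\xi|\ge2K$ by \eqref{eq:good}. Hence
\begin{align*}
\int_0^r(1+|\tilde w_s|)\,e^{-|\tilde y_s-s\xi|^2/4}\dd s\le CK\,(u+re^{-K^2})\le CK^2\,h(x-\xi)\,,
\end{align*}
where $h(v)\deq1+\min\{r,1/|v|\}$. By Lemma~\ref{lem:length}, $y_r$ belongs to the set
\begin{align*}
\Bigl\{y\in rU:\ p_r^\mu(y)\le CK^3\int h(y/r-\xi)\,\fm(\mathrm d\xi)\Bigr\}\,.
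\end{align*}

\emph{Step 3: integration.} Since $y_r\sim p_r^\mu$, integrating $p_r^\mu$ over this set yields
\begin{align*}
\gamma(E_\sigma)\le CK^2W+CK^3\,r^d\,W\sup_{\xi\in\R^d}\int_Uh(x-\xi)\dd x\,.
\end{align*}
Let $\eps\deq K/r\in(\sigma/6,\sigma/3]$. By homogeneity, $U$ has volume at most $C\eps^{d-k}$, and $U\cap B(\xi,\rho)$ has volume at most $C\eps^{d-k}\rho^k$ for $\rho\ge\eps$. Splitting into dyadic shells around $\xi$ and using $k\ge1$,
\begin{align*}
\int_Uh(x-\xi)\dd x\le C\eps^{d-k}\Bigl(1+r\eps^k+\sum_{i\ge0:\ 2^i\eps\le2}(2^i\eps)^{k-1}\Bigr)\le CK^2\eps^{d-k}\,.
\end{align*}
As $r^d\eps^{d-k}=K^d\eps^{-k}$, this proves \eqref{eq:weak}.
\end{proof}

\subsubsection{Compactly supported targets}

If both targets live in the unit ball, the restriction on the domain of integration disappears. Jensen's inequality for $p\le k$, and the bound $|T^\mu-T^\nu|\le2$ for $p\ge k$, give the following.

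\begin{corollary}\label{cor:compact}
In the setting of Theorem~\ref{thm:main}, let $\mu,\nu$ be supported in $B(0,1)$. Then, for $1\le p<\infty$,
\begin{align*}
\|T^\mu-T^\nu\|_{L^p(\gamma)}\le C\,\vartheta\bigl(W_1(\mu,\nu)\bigr)^{1/\max\{p,k\}}\,.
\end{align*}
\end{corollary}

\begin{remark}\label{rem:sharp}
For $d\ge2$ and $p\ge k$, the exponent $1/p$ is optimal, even with $W_\infty$ in place of $W_1$. Indeed, let $\mu=(\delta_e+\delta_{-e})/2$ with $|e|=1$. The flow preserves the hyperplane $e^\perp$, so $T^\mu(z)=\operatorname{sign}(\langle e,z\rangle)\,e$. If $\nu$ is obtained by rotating $e$ through a small angle $\alpha$, then $W_\infty(\mu,\nu)\le\alpha$, whereas $|T^\mu-T^\nu|\ge1$ on a set of measure $\alpha/\pi$. In particular, the $L^2(\gamma)$ exponent is $1/2$ in any ambient dimension $d\ge2$ when $\supp\mu$ is at most two-dimensional.
\end{remark}

\textbf{Example: empirical measures.} Let $\mu$ be as in Corollary~\ref{cor:compact} with $k>2$, and let $\hat\mu_N$ be the empirical measure of $N\ge2$ independent samples. Dudley \cite{Dudley} showed that $\E W_1(\hat\mu_N,\mu)\le CN^{-1/k}$. Since $\vartheta(W)\le C\,(W+1/N)\log^{(d+7)/2}N$, we obtain
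\begin{align*}
\E\|T^{\hat\mu_N}-T^\mu\|^k_{L^k(\gamma)}\le CN^{-1/k}\log^{(d+7)/2}N\,.
\end{align*}
So the exact flows built from two independent data sets agree, noise by noise, at a polynomial rate.

\subsubsection{Targets with finite second moment}

\begin{corollary}\label{cor:P2}
For all $\mu,\nu\in\cP_2(\R^d)$ and $R>0$,
\begin{align*}
\|T^\mu-T^\nu\|^2_{L^2(\gamma)}\le CR^2\,\vartheta\Bigl(\frac{W_1(\mu,\nu)}R\Bigr)^{2/\max\{2,d\}}+4\int_{\{|x|>R\}}|x|^2\dd(\mu+\nu)\,.
\end{align*}
\end{corollary}

\begin{proof}
By scaling, let $R=1$. Where $|T^\mu|,|T^\nu|\le1$, use Theorem~\ref{thm:main} with $k=d$. Elsewhere, $|T^\mu-T^\nu|^2\le4\,|T^\mu|^2\mathbf 1_{|T^\mu|>1}+4\,|T^\nu|^2\mathbf 1_{|T^\nu|>1}$.
\end{proof}

Optimizing over $R$ shows that $\mu\mapsto T^\mu$ is continuous on $(\cP_2(\R^d),W_2)$, and H\"older continuous on any set of measures with a bounded moment of order $q>2$.

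\section{Instability in high dimension}

We now turn to \eqref{eq:intro2}. The idea is to hide a Markov chain of labels $S_1,S_2,\dots$ in the target, in such a way that the flow discovers them one at a time. It then samples each label monotonically given the previous one, like a Knothe--Rosenblatt map (compare \cite{CGS} for Brenier maps). The law of $S_j$ oscillates rapidly as a function of $S_{j-1}$, so each step amplifies errors. Spreading each label weakly over many coordinates lets a step take only a constant factor in scale, and using Riesz products lets us reuse coordinates indefinitely.

In this section, $C$, $c$, $O(\cdot)$, and $\asymp$ involve only universal constants, and $A$ is an integer larger than a universal constant. The constants $C_d,c_d>0$ may depend on $A$ and $d$, but not on the number of steps $n$.

\subsection{Construction}

Set
\begin{align*}
M\deq2A^{20}\,,\quad L\deq2\lceil20\log A\rceil\,,\quad d\deq ML\,,\quad b\deq A^{-9}\,,\quad\omega\deq A^{1/2}\,.
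\end{align*}
Thus $d\le A^{21}$ and $100^{-L/2}\le A^{-92}$. Split the coordinates into blocks $\cB_1,\dots,\cB_L$ of size $M$, and extend the indexing by $\cB_{m+L}=\cB_m$. Define frequencies $\lambda_m\deq100^{L+m}$ and times $t_m\deq(\log A)/(50\lambda_m^2)$. Let $S_0=0,S_1,\dots,S_n$ be the Markov chain on $[-1,1]$ with transition density
\begin{align*}
\kappa(s\mid s')\deq\frac12\Bigl(1+\frac s2\sin(\omega s')\Bigr)\,,
\end{align*}
and let
\begin{align*}
f(x)\deq\E\prod_{m=1}^n\prod_{i\in\cB_m}\bigl(1+bS_m\cos(\lambda_mx_i)\bigr)\,.
\end{align*}
This function is positive and $2\pi$-periodic, and it has mean $1$ because the frequencies are lacunary. With $P_t$ denoting convolution with $\mathcal N(0,tI)$, our targets are
\begin{align*}
\mu_a\propto e^{\langle a,\cdot\rangle}\,(P_{t_n}f)\,\gamma\,,\qquad|a|\le1\,.
\end{align*}

For the target $\mu_a$, change variables in \eqref{eq:ode} to $x=(ry_r+a)/(1+r^2)$ and $t=t_n+1/(1+r^2)$. Completing the square gives $m_r(y_r)=x+(t-t_n)\nabla\log P_tf(x)$. The time $t$ decreases along the flow, so we let a dot denote the derivative in $\tau\deq-t/2$. Then \eqref{eq:ode} becomes
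\begin{align}\label{eq:xode}
\dot x=\frac{x-a}{1+t_n-t}+\nabla\log P_tf(x)\,,\qquad x(t_n)=T^{\mu_a}(z)\,.
\end{align}
Equivalently, $\tilde x\deq(x-a)/\sqrt{1+t_n-t}$ starts from $z$ at $t=1+t_n$ and solves
\begin{align}\label{eq:qode}
\dot{\tilde x}=(1+t_n-t)^{-1/2}\,\nabla\log P_tf(x)\,.
\end{align}

The signal strength of level $m$ is $A_m=A_m(t)\deq Ae^{-\lambda_m^2t/2}$, so that $\dot A_m=\lambda_m^2A_m$. During the window $I_j\deq[t_j,t_{j-1}]$, the strength $A_j$ grows from $A^{-99}$ to $A^{0.99}$, while $A_m\in[A^{0.99},A]$ for $m<j$. Define
\begin{gather*}
Y_m(x)\deq\sqrt{2/M}\sum_{i\in\cB_m}\cos(\lambda_mx_i)\,,\qquad u_m\deq\lambda_m^{-1}\nabla Y_m\,,\\
\Lambda_m(s)\deq\sum_{i\in\cB_m}\log\bigl(1+be^{-\lambda_m^2t/2}s\cos(\lambda_mx_i)\bigr)\,.
\end{gather*}
The vector $u_m$ is supported on $\cB_m$ and has norm at most $\sqrt2$. As a function of $x$, it is $A^{-10}\lambda_m$-Lipschitz. For $t\in I_j$ and $x\in\R^d$, the \emph{label posterior} is the law on $[-1,1]^j$ proportional to $\prod_{m\le j}\kappa(s_m\mid s_{m-1})\,e^{\Lambda_m(s_m)}$. We write $\mathsf E$ for its expectation, and $K_{mm'}\deq A_mA_{m'}\Cov(S_m,S_{m'})$ for its rescaled covariance.

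\begin{lemma}\label{lem:reduce}
For $1\le j\le n$, $t\in I_j$, and $x\in\R^d$, we have $P_tf\ge\frac12\,\E\exp\sum_{m\le j}\Lambda_m(S_m)$ and
\begin{align}
\nabla\log P_tf&=\sum_{m\le j}\lambda_mA_m\,\mathsf E[S_m]\,u_m+O(A^{-8}\lambda_j)\,,\label{eq:grad}\\
\nabla^2\log P_tf&=\sum_{m,m'\le j}\lambda_m\lambda_{m'}K_{mm'}\,u_mu_{m'}^\top+O(A^{-7}\lambda_j^2)\,.\label{eq:hess}
\end{align}
\end{lemma}

\begin{proof}
Fix the labels and a coordinate $i$, and let $g$ be the product of the factors in $f$ which involve $x_i$. There is exactly one $m\in(j-L/2,j+L/2]$ with $i\in\cB_m$. Write $g=g^-hg^+$, where $h$ is the factor of level $m$, and $g^-$, $g^+$ collect the lower and higher levels. Missing factors are taken to be $1$. Then $(\log g^-)^{(q)}=O(\lambda_{m-L}^q)$ for $q=1,2$, while $g^+$ is positive with mean $1$ and period $2\pi/\lambda_{m+L}$. Since $1\le\lambda_j\sqrt t\le C\sqrt{\log A}$, each of $\lambda_{m-L}\sqrt t$, $(\lambda_{m+L}\sqrt t)^{-1}$, and $\lambda_m/\lambda_{m+L}$ is at most $A^{-90}$.

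For $q=0,1,2$, we have $t^{q/2}(P_tg)^{(q)}(x_i)=\int H_q(v)\,g(x_i+\sqrt t\,v)\dd\gamma(v)$, where $H_q$ is the Hermite polynomial. The primitive of $g^+-1$ is bounded by its period, so an integration by parts lets us replace $g^+$ by $1$ with error $O(A^{-90})\,g^-(x_i)$. Replacing $g^-(x_i+\sqrt t\,v)$ by $g^-(x_i)$ gives an error of the same size. Thus,
\begin{align*}
t^{q/2}(P_tg)^{(q)}=g^-\,\bigl(t^{q/2}(P_th)^{(q)}+O(A^{-90})\bigr)\,.
\end{align*}
Since $P_th\ge1/2$ and $t^{q/2}(P_th)^{(q)}=O(1)$, the $q$-th derivative of $\log P_tg-\log g^--\log P_th$ is $O(A^{-90}\lambda_j^q)$. With the same error, we may replace each factor of $g^-$ by its image under $P_t$, and we may drop $\log P_th$ if $m>j$, because then $\lambda_m^qe^{-\lambda_m^2t/2}\le CA^{-100}\lambda_j^q$. Summing over $i$,
\begin{align*}
P_tf=\E\exp\Bigl(\sum_{m\le j}\Lambda_m(S_m)+\mathcal E\Bigr)\,,\qquad\|\nabla_x^q\mathcal E\|\le A^{-60}\lambda_j^q\quad(q=0,1,2)\,.
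\end{align*}
This proves the first claim. For the others, recall that $\nabla\log\E e^F$ is the mean of $\nabla F$ under the law tilted by $e^F$, and that $\nabla^2\log\E e^F$ is the mean of $\nabla^2F$ plus the covariance of $\nabla F$. The marginal of this law on $(S_1,\dots,S_j)$ has density $1+O(A^{-60})$ relative to the label posterior. It remains to note that $\nabla_x\Lambda_m(s)=\lambda_mA_ms\,u_m+O(A^{-8}\lambda_m)$ and $\nabla_x^2\Lambda_m=O(b\lambda_m^2)$.
\end{proof}

\subsection{Good trajectories}

We select trajectories by their endpoint. Let $\cG$ be the set of $X\in[0,2\pi]^d$ such that, for all $1\le m\le n$, the number $\sigma_m\deq Y_m(X)/A_m(t_n)$ and the vector $u_m(X)$ satisfy
\begin{align}\label{eq:G}
|\sigma_m|\le\tfrac12\,,\qquad\cos(\omega\sigma_m)\ge\tfrac12\,,\qquad\bigl||u_m(X)|^2-1\bigr|\le A^{-8}\,.
\end{align}

\begin{lemma}\label{lem:mass}
It holds that $\mu_0(\cG)\ge c_d\,c^n$.
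\end{lemma}

\begin{proof}
Take $t=t_n$. Since $\kappa\ge1/4$, with probability at least $c^n$ all labels satisfy $|S_m|\le1/4$ and $\cos(\omega S_m)\ge3/4$. Fix such labels. The function $e^{\Lambda_m(S_m)}$ and the condition \eqref{eq:G} depend only on the angles $\theta_i=\lambda_mX_i$, $i\in\cB_m$, and $e^{\Lambda_m(S_m)}$ is a product probability density for these angles, relative to the uniform measure. Under it, $Y_m$ has mean $A_mS_m$ and variance at most $2$. Also, $1-|u_m|^2=M^{-1}\sum_i\cos2\theta_i$ has mean $0$ and variance at most $1/M$. So with probability at least $3/4$, we have $|Y_m-A_mS_m|\le4$ and $||u_m|^2-1|\le4/\sqrt M$.

Divide the torus of angles into a grid of cubes of side $2\pi\cdot100^{-L}$. If a cube contains a point satisfying the last two bounds, then \eqref{eq:G} holds on the whole cube. On any cube, $e^{\Lambda_m(S_m)}$ varies by a factor of at most $2$. Therefore, $e^{\Lambda_m(S_m)}$ times the indicator of \eqref{eq:G} dominates a function $\phi_m\ge0$ which is constant on cubes and has mean at least $3/8$.

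For different $m$, the functions $\phi_m$ depend on disjoint sets of base-$100$ digits of the numbers $X_i/2\pi$. They are thus independent for uniform $X\in[0,2\pi]^d$, and Lemma~\ref{lem:reduce} gives $\int_\cG P_{t_n}f\ge c_d\,c^n$. To conclude, $\gamma\ge c_d$ on $[0,2\pi]^d$, and $\int P_{t_n}f\dd\gamma\le C_d$ by periodicity.
\end{proof}

We will use the following elementary fact. There is a universal $A_*\ge16$ such that, if $\alpha\ge A_*$, $|y|\le3\alpha/4$, and $S$ has density proportional to $e^{-(\alpha s-y)^2/2+U(s)}$ on $[-1,1]$ with $|U'|\le2\alpha/A_*$, then $V\deq\alpha S-y$ satisfies
\begin{align}\label{eq:fact}
|\E V|\le1\,,\qquad0.99\le\Var V\le1.01\,,\qquad\E V^4\le4\,.
\end{align}
Indeed, $V$ lives on an interval containing $[-A_*/4,A_*/4]$, where its log-density differs from $-v^2/2$ by a $2/A_*$-Lipschitz function. Its first four moments therefore tend uniformly to those of a standard Gaussian as $A_*\to\infty$.

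To apply this, note that $\Lambda_m'(0)=A_mY_m$ and $\Lambda_m''=-A_m^2\,(2-|u_m|^2)\,(1+O(b))$. If $|u_m|^2=1+O(A^{-8})$, then $\Lambda_m(s)$ differs from $A_mY_ms-A_m^2s^2/2$ by a function whose first two derivatives are bounded by $1$. Also, $|\partial_s\log\kappa(s\mid s')|\le1$ and $|\partial_{s'}\log\kappa(s\mid s')|\le\omega$. So for $t\in I_j$, the posterior law of $S_m$, conditionally on any set of other labels, has the above form with $(\alpha,y)=(A_m,Y_m)$. Here $|U'|\le2$ if $m=j$, and $|U'|\le\omega+2$ if $m<j$. In both cases, \eqref{eq:fact} applies as soon as $A_m\ge A_*$ and $|Y_m|\le3A_m/4$.

From now on, fix $X\in\cG$, and let $x(t)$ solve \eqref{eq:xode} with $a=0$ and $x(t_n)=X$. The \emph{tube} at time $t$ is the ball $B(x(t),1/\lambda_n)$.

\begin{lemma}\label{lem:tube}
Let $1\le m\le n$ and $t\in[t_n,t_{m-1}]$. In the tube, $|u_m-u_m(X)|\le A^{-8}$ and $|Y_m-A_m\sigma_m|\le C$. If $A_m\ge A_*$, the last bound holds with $C=4$.
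\end{lemma}

\begin{proof}
By \eqref{eq:grad}, $|\dot x|\le2|x|+CA\sqrt{(\log A)/t}$ for $t\in[t_n,t_0]$. As $t_0\le A^{-300}$, it follows that $|x(t)|\le C\sqrt d$ and $|x(t)-X|\le CA\sqrt{t\log A}$. For $t\le t_{m-1}$, the tube is then within distance $A^2/\lambda_m$ of $X$, which proves the bound on $u_m$.

Along $x(t)$, \eqref{eq:grad} gives
\begin{align*}
\dot Y_m=\lambda_m\langle u_m,\dot x\rangle=\dot A_m\,\mathsf E[S_m]+R\,,\qquad\int_{\{t_n\le t\le t_{m-1}\}}|R|\dd\tau\le A^{-6}\,.
\end{align*}
To check the bound on $R$, replacing $|u_m|^2$ by $1$ contributes $O(A^{-7})$. The error in \eqref{eq:grad} contributes $O(A^{-8}\sum_{j\ge m}\lambda_m\lambda_jt_{j-1})=O(A^{-8}\log A)$. The other levels in the block $\cB_m$ contribute $O(100^{-L}A\log A)$, and the first term in \eqref{eq:xode} contributes $O(\lambda_mt_{m-1}\sqrt d)$.

Now follow the trajectory backward from $t_n$. While $A_m\ge A_*$ and $|Y_m|\le3A_m/4$, \eqref{eq:fact} yields $|\partial_\tau(Y_m/A_m)|\le\dot A_m/A_m^2+|R|/A_m$, and so $|Y_m/A_m-\sigma_m|\le2/A_m$. This implies $|Y_m|\le5A_m/8$, so by continuity it holds whenever $A_m\ge A_*$. When $A_m\le A_*$, the bound $|\dot Y_m|\le\dot A_m+|R|$ gives $|Y_m|\le C$. Finally, in the tube $Y_m$ differs from its central value by at most $\sqrt2$.
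\end{proof}

In the window $I_j$, we write $\alpha\deq A_j(t)$ and, for $j\ge2$, $\eps\deq\omega/A_{j-1}(t)\in[A^{-0.5},A^{-0.49}]$.

\begin{lemma}\label{lem:cov}
For $t\in I_j$, the following hold in the tube, with (b)--(d) for $j\ge2$.
\begin{enumerate}
\item[(a)] $0\le K_{jj}\le\alpha^2$, and $K_{jj}\in[0.99,1.01]$ if $\alpha\ge A_*$.
\item[(b)] $0\preceq(K_{mm'})_{m,m'<j}\preceq2I$.
\item[(c)] $K_{j,j-1}\asymp\eps\alpha/(1+\alpha^2)$; in particular, it is positive.
\item[(d)] $|(K_{j-1,m})_{m\le j-2}|\le C\eps$ and $|(K_{j,m})_{m\le j-2}|\le C\eps K_{j,j-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from $|S_j|\le1$, Lemma~\ref{lem:tube}, and \eqref{eq:fact}. Let $\bar s$ and $v$ be the mean and variance of the law proportional to $e^{\Lambda_j}$ on $[-1,1]$. Then $v\asymp1/(1+\alpha^2)$: use \eqref{eq:fact} if $\alpha\ge A_*$, and $|\Lambda_j|\le C$ otherwise.

(b) Integrating out $S_j$ produces a factor proportional to $1+\frac{\bar s}2\sin(\omega s_{j-1})$. The logarithms of this factor and of the kernels contribute a tridiagonal Hessian with entries $O(\omega^2)$. So the negative log-density of $(S_1,\dots,S_{j-1})$ has Hessian at least $D\deq\frac12\operatorname{diag}(A_m^2)$ on the cube. By the Brascamp--Lieb inequality \cite{BL}, the covariance is at most $D^{-1}$.

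(c) The conditional mean of $S_j$ given the earlier labels is $g(S_{j-1})$, where
\begin{align*}
g(s)=\bar s+\frac{v\sin(\omega s)}{2+\bar s\sin(\omega s)}\,,\qquad g'(s)=\frac{2v\omega\cos(\omega s)}{(2+\bar s\sin(\omega s))^2}\,.
\end{align*}
Thus $|g'|\le2v\omega$ everywhere, and $g'\ge cv\omega$ on $J\deq\{|s-\sigma_{j-1}|\le1/(4\omega)\}$ by \eqref{eq:G}. For independent copies $S,S'$ of $S_{j-1}$,
\begin{align*}
2\Cov(S_j,S_{j-1})=\mathsf E\bigl[(g(S)-g(S'))\,(S-S')\bigr]\,.
\end{align*}
By \eqref{eq:fact} and Lemma~\ref{lem:tube}, $\Var S\asymp A_{j-1}^{-2}$ and $\mathsf E(S-\sigma_{j-1})^4\le CA_{j-1}^{-4}$. The event that $S$ or $S'$ lies outside $J$ therefore contributes only $O(\eps^2A_{j-1}^{-2})$ to $\mathsf E(S-S')^2$. Hence $\Cov(S_j,S_{j-1})\asymp v\omega/A_{j-1}^2$, which is (c).

(d) Let $j\ge3$, let $\phi$ be $\ell$-Lipschitz, and set $\tilde\phi(s')\deq\mathsf E[\phi(S_{j-1})\mid S_{j-2}=s']$. The derivative $\tilde\phi'(s')$ is the conditional covariance of $\phi(S_{j-1})$ and $\partial_{s'}\log\kappa(S_{j-1}\mid s')$, so $|\tilde\phi'|\le C\ell\eps$ by \eqref{eq:fact}. Let $\xi\deq\sum_{m\le j-2}h_mA_mS_m$ with $|h|=1$. The label posterior is a Markov chain, so by (b),
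\begin{align*}
|\Cov(\phi(S_{j-1}),\xi)|=|\Cov(\tilde\phi(S_{j-2}),\xi)|\le C\ell\eps/A_{j-2}\le C\ell\eps/A_{j-1}\,.
\end{align*}
Take $\phi(s)=A_{j-1}s$ for the first bound, and $\phi=\alpha g$ for the second.
\end{proof}

\subsection{Amplification}

Let $e_m\deq u_m(X)/|u_m(X)|$. Let $a\ne0$ be supported on $\cB_1$, with $|a/|a|-e_1|\le1/10$. Denote by $x(t)+\delta(t)$ the trajectory for the target $\mu_a$ which starts from the same noise $z$ as $x(t)$.

\begin{lemma}\label{lem:amp}
If $|\delta|\le1/\lambda_n$ throughout $[t_n,t_0]$, then $|\delta(t_n)|\ge A^{0.4n}|a|/2$.
\end{lemma}

\begin{proof}
\emph{Step 1: before the first window.} Each one-dimensional Riesz product in $f$ has mean $1$, period $2\pi/\lambda_1$, and Fourier coefficients bounded by $1$. Summing Fourier series gives $\|\nabla^2\log P_tf\|\le Cd\lambda_1^2e^{-\lambda_1^2t/2}$ for $t\ge t_0$, where $e^{-\lambda_1^2t_0/2}=A^{-100}$. Applying Gr\"onwall's inequality to the difference of the two solutions of \eqref{eq:qode}, we get
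\begin{align}\label{eq:init}
|\delta(t_0)-a|\le A^{-60}|a|\,.
\end{align}

\emph{Step 2: the equation in a window.} For $t\in I_j$, average \eqref{eq:hess} over the segment between the two trajectories. The segment lies in the tube, so the averaged coefficients, still denoted $K_{mm'}$, satisfy Lemma~\ref{lem:cov}. Using $|K_{mm'}|\le A^2$, we discard the levels $m\le j-L/2$ and replace $u_m$ by $e_m$. This gives
\begin{align}\label{eq:delta}
\dot\delta=\sum_{j-L/2<m,m'\le j}\lambda_m\lambda_{m'}K_{mm'}\langle e_{m'},\delta\rangle\,e_m+O(A^{-6}\lambda_j^2)\,(|\delta|+|a|)\,,
\end{align}
where the sum is over $m,m'\ge1$. The vectors $e_m$ in the sum belong to distinct blocks, so they are orthonormal. We prove by induction on $j$ that
\begin{align}\label{eq:H}
|\delta(t_j)|\ge A^{0.4}\,|\delta(t_{j-1})|\,,\quad|\langle e_j,\delta(t_j)\rangle|\ge\tfrac12\,|\delta(t_j)|\,,\quad\sup_{I_j}|\delta|\le A^2\,|\delta(t_{j-1})|\,.
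\end{align}
Together with \eqref{eq:init}, this implies the lemma.

In the window $I_j$, divide $\delta$ and $a$ in \eqref{eq:delta} by $|\delta(t_{j-1})|$, so that $|\delta(t_{j-1})|=1$ and $|a|\le2$. Since $\int_{I_j}\lambda_j^2\dd\tau\le100\log A$, the error term in \eqref{eq:delta} has total integral at most $A^{-3}$ as long as $|\delta|\le A^2$. Set $\eta\deq\langle e_j,\delta\rangle$ and $N\deq|\delta-\eta e_j|$. Because $\lambda_j^2\dd\tau=\mathrm d\alpha/\alpha$, Lemma~\ref{lem:cov}(a) shows that the factor $\Gamma\deq\exp\int\lambda_j^2K_{jj}\dd\tau$, taken between the times at which $\alpha=\alpha_1$ and $\alpha=\alpha_2\ge\alpha_1$, satisfies
\begin{align}\label{eq:Gamma}
c\,\Bigl(\frac{1+\alpha_2}{1+\alpha_1}\Bigr)^{0.99}\le\Gamma\le C\,\Bigl(\frac{1+\alpha_2}{1+\alpha_1}\Bigr)^{1.01}\,.
\end{align}
For $j=1$, the sum in \eqref{eq:delta} has one term, and $\eta(t_0)\ge0.9$. So $N\le2$ and $|\eta|\le CA$ throughout $I_1$, and $\eta(t_1)\ge cA^{0.98}$. This proves \eqref{eq:H} for $j=1$.

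\emph{Step 3: the new block is nearly unperturbed.} Let $j\ge2$, and assume \eqref{eq:H} for the earlier windows. We claim that $|\eta(t_{j-1})|\le A^{-2}$. In the windows $I_{j'}$ with $j-L/2\le j'<j$, the sum in \eqref{eq:delta} has no component in $\cB_j$. Over these windows, the $\cB_j$-component of $\delta$ therefore changes by at most $\sum_{j'}A^{-3}|\delta(t_{j'-1})|\le2A^{-3}$. At the start of the first of them, it is at most $A^{-0.2L}$ by \eqref{eq:H} if $j>L/2+1$. Otherwise $\cB_j\ne\cB_1$, and it is at most $2A^{-60}$ by \eqref{eq:init}. The claim follows.

\emph{Step 4: transfer to the new block.} Let $\zeta\deq\langle e_{j-1},\delta\rangle$. Changing the sign of $\delta$ in \eqref{eq:delta} if necessary, we may assume $\zeta(t_{j-1})\ge1/2$. Put
\begin{align*}
\chi\deq\lambda_j\lambda_{j-1}K_{j,j-1}\asymp\frac{\eps\,\dot\alpha}{1+\alpha^2}\,.
\end{align*}
By Lemma~\ref{lem:cov}, up to errors of total integral $A^{-3}$,
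\begin{align*}
\dot\eta&=\lambda_j^2K_{jj}\,\eta+\chi\,\bigl(\zeta+O(\eps N)\bigr)\,,\\
\dot\zeta&=\lambda_{j-1}^2K_{j-1,j-1}\,\zeta+O(\lambda_{j-1}^2\eps N)+\chi\eta\,,\\
\dot N&\le2\lambda_{j-1}^2N+C\chi\,|\eta|\,.
\end{align*}
Suppose that $N\le A^{0.03}$ and $|\delta|\le A^2$ up to some time. Since $|\zeta|\le N$, the first equation, Step 3, and \eqref{eq:Gamma} give
\begin{align*}
|\eta|\le C\,(1+\alpha)^{1.01}A^{-0.46}\,,\qquad\text{and hence}\qquad\int\chi\,|\eta|\dd\tau\le A^{-0.9}\,.
\end{align*}
As $\int_{I_j}\lambda_{j-1}^2\dd\tau\le0.01\log A$, the third line then gives $N\le2A^{0.02}$, and so $|\delta|\le A$. By continuity, these bounds hold on all of $I_j$.

Since $K_{j-1,j-1}\ge0$, the second equation now shows that $\zeta\ge1/3$ throughout $I_j$. The source term in the first equation is therefore at least $\chi/4$. Keeping only its contribution from $\alpha\in[1,2]$ and using \eqref{eq:Gamma},
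\begin{align*}
\eta(t_j)\ge c\,A^{0.98}A^{-0.5}-CA\cdot A^{-2}\ge A^{0.47}\,.
\end{align*}
Together with $N\le2A^{0.02}$, this proves \eqref{eq:H}.
\end{proof}

We can now state the second main result.

\begin{theorem}\label{thm:chaos}
There is a universal constant $C$ such that the following holds for every $d\ge C$. There exist smooth positive densities $\mu^{(n)}$ on $\R^d$ and non-zero vectors $a_n\to0$ such that, with $\nu^{(n)}\propto e^{\langle a_n,\cdot\rangle}\mu^{(n)}$ and all large $n$,
\begin{align*}
\gamma\Bigl(\bigl|T^{\mu^{(n)}}-T^{\nu^{(n)}}\bigr|\ge c_d\,|a_n|^{C/\log d}\Bigr)\ge c_d\,|a_n|^{C/\log d}\,.
\end{align*}
Moreover, both measures give mass at most $C_de^{-R^2/4}$ to $\{|x|>R\}$, for all $R>0$ and all $n$.
\end{theorem}

\begin{proof}
Take the largest $A$ with $ML\le d$, so that $\log A\asymp\log d$. By tensoring with a Gaussian, we may assume $d=ML$. Cover the unit sphere of $\R^{\cB_1}$ by $C_d$ balls of radius $1/10$ centered on it. By Lemma~\ref{lem:mass}, one of the centers $e$ satisfies $|e-e_1|\le1/10$ for all $X$ in a subset of $\cG$ of $\mu_0$-measure at least $c_d\,c^n$. Let $a=a_n\deq A^{-0.4n}e$ and $\mu^{(n)}\deq\mu_0$.

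Let $X=T^{\mu_0}(z)$ belong to this subset. The conclusion of Lemma~\ref{lem:amp} would give $|\delta(t_n)|\ge1/2$, which contradicts its hypothesis. Hence $|\delta(t)|>1/\lambda_n$ for some $t\in[t_n,t_0]$. As in \eqref{eq:monotone}, we have $\nabla^2\log P_tf\succeq-I/t$, so \eqref{eq:xode} yields $\partial_\tau(|\delta|/\sqrt t)\ge-2|a|/\sqrt t$. Therefore, for large $n$,
\begin{align*}
|T^{\mu_a}(z)-T^{\mu_0}(z)|=|\delta(t_n)|\ge\frac{\sqrt{t_n/t_0}}{\lambda_n}-2|a|\ge c_d\,10^{-4n}\,.
\end{align*}
Both $10^{-4n}$ and $c^n$ are at least $|a_n|^{C/\log d}$. The tail bound holds because $P_{t_n}f$ has mean $1$ on every period cube.
\end{proof}

\begin{remark}
In Theorem~\ref{thm:chaos}, $\FI(\nu^{(n)}\,\|\,\mu^{(n)})=|a_n|^2$, and indeed $\nabla\log(\nu^{(n)}/\mu^{(n)})=a_n$ everywhere. So without a uniform regularity assumption, neither of the two Fisher information bounds of \cite{CPZ} survives, even with a dimension-free H\"older exponent.
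\end{remark}

\begin{corollary}
The exponents in \eqref{eq:question} satisfy $\beta_2=1/2$ and $1/d\le\beta_d\le C/\log d$ for all $d\ge2$.
\end{corollary}

\begin{proof}
Corollary~\ref{cor:compact} and Remark~\ref{rem:sharp} give $1/d\le\beta_d\le1/2$, so it remains to treat large $d$. Take the measures constructed for Theorem~\ref{thm:chaos}, for which $|a_n|=A^{-0.4n}$, and condition them on $B(0,n)$. This moves each by at most $C_de^{-n^2/5}$ in $W_1$. By Corollary~\ref{cor:P2} with $R=n$, it changes each map by at most $C_de^{-c_dn^2}$ in $L^2(\gamma)$, which is negligible.

Now rescale by $1/n$ to obtain two measures in the unit ball. Their maps are at $L^2(\gamma)$ distance at least $c_d\,n^{-1}|a_n|^{C/\log d}$. Their density ratio is $e^{O(n|a_n|)}$, so they are at distance $O(n|a_n|)$ in total variation, and $O(\sqrt{n|a_n|})$ in $W_2$. Letting $n\to\infty$ in \eqref{eq:question} gives $\beta\le C/\log d$.
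\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{BJM} F.~Bouchut, F.~James, and S.~Mancini. Uniqueness and weak stability for multi-dimensional transport equations with one-sided Lipschitz coefficient. \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.}, 2005.

\bibitem{BL} H.~J.~Brascamp and E.~H.~Lieb. On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation. \emph{J. Funct. Anal.}, 22, 1976.

\bibitem{CGS} G.~Carlier, A.~Galichon, and F.~Santambrogio. From Knothe's transport to Brenier's map and a continuation method for optimal transport. \emph{SIAM J. Math. Anal.}, 41, 2010.

\bibitem{CEP} S.~Chewi, K.~Eichinger, and A.-A.~Pooladian. Near-Lipschitz stability of the Kim--Milman flow map. arXiv:2606.23383, 2026.

\bibitem{CPZ} S.~Chewi, A.-A.~Pooladian, and M.~S.~Zhang. Stability of the Kim--Milman flow map. arXiv preprint, 2025.

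\bibitem{DM} A.~Delalande and Q.~M\'erigot. Quantitative stability of optimal transport maps under variations of the target measure. \emph{Duke Math. J.}, 172, 2023.

\bibitem{Dudley} R.~M.~Dudley. The speed of mean Glivenko--Cantelli convergence. \emph{Ann. Math. Statist.}, 40, 1969.

\bibitem{Gigli} N.~Gigli. On H\"older continuity-in-time of the optimal transport map towards measures along a curve. \emph{Proc. Edinb. Math. Soc.}, 54, 2011.

\bibitem{KM} Y.-H.~Kim and E.~Milman. A generalization of Caffarelli's contraction theorem via (reverse) heat flow. \emph{Math. Ann.}, 354, 2012.

\bibitem{Letrouit} C.~Letrouit. Unstable optimal transport maps. 2026.

\bibitem{LM} C.~Letrouit and T.~Manole. Sharp stability of Brenier potentials and its link to Poincar\'e inequalities. arXiv:2610.37659, 2026.

\bibitem{LS} P.-L.~Lions and B.~Seeger. Transport equations and flows with one-sided Lipschitz velocity fields. arXiv:2306.13288, 2023.

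\bibitem{Merigot} Q.~M\'erigot. Sharp stability of Brenier maps via quantitative regularity of potentials. Preprint, 2026.

\bibitem{MS} D.~Mikulincer and Y.~Shenfeld. On the Lipschitz properties of transportation along heat flows. In \emph{Geometric Aspects of Functional Analysis}, Springer, 2023.

\bibitem{OpenAI} OpenAI. Sharp one-third stability of Brenier maps. Preprint, \url{github.com/openai/math}, 2026.

\bibitem{Ruan} Y.~Ruan. Sharp potential and Brenier map $W_2$-stability for log-concave sources. arXiv:2610.39272, 2026.

\bibitem{Song} Y.~Song, J.~Sohl-Dickstein, D.~P.~Kingma, A.~Kumar, S.~Ermon, and B.~Poole. Score-based generative modeling through stochastic differential equations. In \emph{ICLR}, 2021.

\bibitem{WW} S.~Wang and X.~Wang. One-third H\"older stability of optimal transport maps from log-concave sources. arXiv:2611.05534, 2026.

\end{thebibliography}

\end{document}
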